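\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\defn}[1]{{\textit{\textbf{\boldmath #1}}}}
\newcommand{\sort}{\operatorname{sort}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\algbox}[1]{\par\medskip\noindent\fbox{\parbox{0.97\linewidth}{#1}}\par\medskip}

\begin{document}

\title{Cache-Oblivious Mesh Layouts in Linear Time\\ and Without a Tall Cache}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a \defn{mesh update}, every vertex of a mesh recomputes its value from the values of its neighbors. The number of memory transfers depends on the order in which the vertices are stored. Bender, Kuszmaul, Teng, and Wang showed that every well-shaped $d$-dimensional mesh with $N$ vertices has a \defn{cache-oblivious layout}, on which an update uses $O(1+N/B)$ transfers for every block size $B$ and every cache size $M=\Omega(B^d)$. The fastest previous construction of such a layout takes $O(N\log N)$ time.

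This paper removes the assumption $M=\Omega(B^d)$. In every fixed dimension, a cache of constantly many blocks suffices for the bound $O(1+N/B)$. A randomized version of the layout keeps this worst-case bound and has expected cost $(1+O((B/M)^{1/d}))N/B+O(1)$, so its leading constant is that of a scan. For LRU replacement the exponent $1/d$ is best possible.

The paper also determines the cost of finding a layout. One deterministic algorithm runs in $O(N)$ time. A second uses a constant number of sorts and scans, and so attains the sorting bound $\sort(N)$, cache-obliviously if $M\ge B^{1+\epsilon}$. When records are indivisible, every connected mesh requires $\Omega(\min\{N,\sort(N)\})$ transfers, and no single algorithm is optimal in both time and transfers.
\end{abstract}

\section{Introduction}

A \defn{mesh} cuts a domain in $\mathbb{R}^d$ into simplices that meet in common faces. It is \defn{well shaped} if its simplices have bounded aspect ratio, the aspect ratio being the radius of the smallest enclosing ball divided by that of the largest inscribed ball. We identify a mesh with the graph $G=(V,E)$ of its vertices and edges, and write $N=|V|$. The dimension $d\ge2$ and the bound on the aspect ratio are fixed, and hidden constants may depend on them. The degrees are then bounded, so $G$ has size $\Theta(N)$.

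A \defn{mesh update} replaces the value $x_u$ of each vertex $u$ by
\[
\sum_{uv\in E} e_{uv}\,x_v ,
\]
where the $e_{uv}$ are given weights. This is the sparse matrix-vector product in the inner loop of an iterative solver. Each vertex has a \defn{record}, of one fixed size, holding its coordinates, its old and new values, and the indices and weights of its neighbors. A \defn{layout} is an ordering of the records in an array. The update passes through the array once. At vertex $u$ it \defn{requests} the record of $u$ and the records of the neighbors of $u$.

We measure cost in the \defn{disk-access machine (DAM) model}~\cite{AV} and the \defn{cache-oblivious model}~\cite{FLPR}. Data moves between a disk and a cache in blocks, and each move is one \defn{memory transfer}. A block holds $B$ records. The cache holds $M$ records, that is, $m=M/B$ blocks. A DAM algorithm knows $B$ and $M$, and a cache-oblivious algorithm or layout does not. The cost of sorting in the DAM model is of order
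\[
\sort(N)=1+(N/B)\max\{1,\log_m(N/B)\}.
\]
For an update we count block loads, since write-backs are no more numerous. Unless we say otherwise, the cache evicts the least recently used block (LRU). Upper bounds for LRU also hold for optimal replacement.

Bender, Kuszmaul, Teng, and Wang~\cite{BKTW} gave a cache-oblivious layout on which an update uses $O(1+N/B)$ transfers under the \defn{tall-cache assumption} $M=\Omega(B^d)$. Their main theorem is a randomized construction of this layout in $O(N\log N\log\log N)$ time and
\[
O\bigl(1+(N/B)\log(N/M)\min\{\log\log N,\log(N/M)\}\bigr)
\]
expected transfers. Tchiboukdjian, Danjean, and Raffin~\cite{TDR} reduced the time to $O(N\log N)$ and bounded the cost of a traversal by $N/B+O(N/M^{1/d})$. That bound, too, is $O(N/B)$ only when $M=\Omega(B^d)$. To our knowledge these are the best previous results for general well-shaped meshes.

\subsection*{Results}

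We first remove the tall-cache assumption. We store the vertices in the order of a depth-first traversal of a quadtree. There is a constant $c$ such that an update then uses $O(1+N/B)$ transfers for every $B$ and every $M\ge cB$ (Theorem~\ref{thm:scan}). If the update is organized by edges instead of by vertices, then five blocks of cache suffice in every dimension, under optimal replacement (Corollary~\ref{cor:five}).

We next determine the leading constant. If the quadtree is shifted at random, then for every $B$ and every $M\ge cB$ the expected number of transfers is
\[
\Bigl(1+O\bigl((B/M)^{1/d}\bigr)\Bigr)\frac NB+O(1)
\]
(Theorem~\ref{thm:sharp}). The error term is smaller than that of~\cite{TDR} by a factor of $B^{1-1/d}$. No cache-oblivious layout achieves a larger exponent than $1/d$ under LRU (Theorem~\ref{thm:exponent}). We prove the leading constant $1$ only in expectation, whereas the bound $O(1+N/B)$ holds for every shift.

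We then give two deterministic algorithms for computing the layout (Theorem~\ref{thm:main}). One runs in $O(N)$ time on a RAM. The other uses $O(\sort(N))$ transfers in the DAM model, and in the cache-oblivious model under the usual condition $M\ge B^{1+\epsilon}$ for sorting. The time bounds assume the standard quadtree primitive, which takes constant time on integer coordinates. If the domain of the mesh has connected interior, then linear time is possible with ordinary real arithmetic alone (Lemma~\ref{lem:real}).

Finally, we show that these algorithms are optimal. If records are indivisible, as in the usual lower bounds for sorting, then every connected mesh needs $\Omega(\min\{N,\sort(N)\})$ transfers (Theorem~\ref{thm:lower}). This holds even if the layout only has to be good for one known pair $B,M$. Two different algorithms are necessary, because no algorithm attains both $O(N)$ time and $O(\sort(N))$ transfers (Corollary~\ref{cor:tradeoff}).

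\section{Low Density and Quadtree Layouts}
\label{sec:prelim}

In this section we recall the geometric property of meshes on which our bounds rest. We then define the layouts.

\subsection*{Low Density}

Distances are measured in the maximum norm. Edges are straight segments, and $|e|$ is the length of $e$. Cubes are axis-parallel and half-open. We write $s(Q)$ for the side of a cube $Q$, and $\mu Q$ for the concentric cube of side $\mu\,s(Q)$. For $X\subseteq\mathbb{R}^d$, we write $n(X)$ for the number of vertices in $X$.

A graph whose vertices are distinct points has \defn{density} at most $\rho$ if every cube $Q$ meets at most $\rho$ edges of length at least $s(Q)$. This notion and the following volume argument are standard~\cite{BSVK}.

\begin{lemma}\label{lem:density}
A well-shaped mesh has density $O(1)$.
\end{lemma}

\begin{proof}
Suppose that an edge of length at least $s=s(Q)$ meets $Q$ at a point $x$. Take a simplex containing this edge, and shrink it toward $x$ until its diameter is $s$. The shrunken copy lies in the original simplex and in $3Q$. It has volume $\Omega(s^d)$ because it is well shaped. The simplices have disjoint interiors, so only $O(1)$ of them arise in this way, and each has $\binom{d+1}{2}$ edges.
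\end{proof}

From now on $G$ may be any graph of density at most $\rho$, where $\rho$ is a fixed positive integer. Its degrees are at most $\rho$. By covering $3Q$ with smaller cubes, we also see that $3Q$ meets only $O(1)$ edges of length at least $s(Q)/2$.

\subsection*{Quadtree Layouts}

Translate and scale $G$ so that $V\subset[0,1)^d$ and $V$ has diameter at least $1/2$. Fix a \defn{shift} $a\in[0,1)^d$. The \defn{root cell} is $[0,2)^d-a$, which contains $V$. Each \defn{cell} has $2^d$ children, obtained by halving it in every coordinate. Any two cells are nested or disjoint.

Starting from the root, subdivide every cell that contains more than $\rho$ vertices. Traverse the resulting tree depth first, always visiting last a child with the largest number of vertices. We call this the \defn{heavy-last rule}. The order of the other children is arbitrary, and so is the order of the vertices inside a leaf. The resulting list of vertices is a \defn{quadtree order}.

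Every cell is a node of this tree or lies inside a leaf. Hence a quadtree order has the following two properties, where a \defn{run} is a set of consecutive positions.
\begin{itemize}
\item[(Q1)] The vertices in any cell form at most $\rho$ runs.
\item[(Q2)] If $K>\rho$ and a cell has fewer than $K$ vertices, then their positions differ by less than $K$.
\end{itemize}

A \defn{quadtree layout} of $G$ is either a quadtree order of $V$, or a concatenation of quadtree orders of the connected components of $G$.

\section{Cache-Oblivious Layouts Without a Tall Cache}
\label{sec:scan}

In this section we show that every quadtree layout is asymptotically optimal with a cache of $O(1)$ blocks. The analysis in~\cite{BKTW} pays one transfer for each edge that leaves a cache-sized piece of the mesh. We count pairs of adjacent intervals of the layout instead, so that many edges share one transfer. The heavy-last rule is not used in this section, and so the results also apply to the Morton and Hilbert orders.

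\subsection*{Adjacent Intervals}

\begin{lemma}\label{lem:pairs}
There is an integer constant $\gamma$ with the following property. If a quadtree layout is cut into $k$ intervals, of any lengths, then there are at most $\gamma k$ ordered pairs of intervals that are equal or joined by an edge.
\end{lemma}

\begin{proof}
Consider a single quadtree order. We first divide the root cell into $O(k)$ regions, each of which contains vertices from $O(1)$ intervals.

Mark the last vertex of each interval. For each marked vertex choose a nonroot cell that contains it and no other vertex. Let $\mathcal{F}$ consist of these $k$ chosen cells, the smallest common ancestors of pairs of them, and the root. Then $|\mathcal{F}|\le2k$. Let $P$ be a child of a member of $\mathcal{F}$ other than a chosen cell. Because $\mathcal{F}$ is closed under smallest common ancestors, the members of $\mathcal{F}$ inside $P$, if there are any, have a unique maximal element $P'$. If there are none, put $P'=\emptyset$. The \defn{regions} are the nonempty sets $P\setminus P'$ together with the chosen cells, which we also write as $P\setminus P'$ with $P'=\emptyset$. These $O(k)$ regions partition the root. The \defn{size} of the region $P\setminus P'$ is $s(P)$.

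A chosen cell has one vertex. Any other region has no marked vertex, and its vertices form at most $2\rho$ runs by (Q1). A run without a marked vertex lies in a single interval. Thus every region contains vertices from at most $2\rho$ intervals.

We next bound the number of pairs of regions joined by an edge. Suppose that a cell $X$ meets a region $P\setminus P'$ of size at least $s(X)$. Then $X\subseteq P$ and $X\not\subseteq P'$, so $P'$ meets at most one child of $X$. The region therefore contains a whole child of $X$. It follows that $X$ meets at most $2^d$ regions of size at least $s(X)$.

Charge each pair of regions joined by an edge to its smaller region $P\setminus P'$, breaking ties arbitrarily. At most $\rho$ edges with an endpoint in $P$ have length at least $s(P)$. All other such edges end in $3P$, which meets at most $3^d\cdot2^d$ regions of size at least $s(P)$. Each region is thus charged at most $\rho+6^d$ times. Hence $O(k)$ ordered pairs of regions are equal or joined by an edge, and each accounts for at most $4\rho^2$ pairs of intervals.

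Finally, suppose that the components are stored separately. A component inside one interval joins no two distinct intervals. A component that meets $k_i\ge2$ intervals contributes $O(k_i-1)$ pairs by the argument above, and $\sum_i(k_i-1)<k$.
\end{proof}

\subsection*{Phases of an Update}

Lemma~\ref{lem:pairs} shows that there are $O(1+N/B)$ pairs of adjacent blocks. This fact alone does not bound the cost, because an update might alternate many times among the neighbors of one block. We therefore apply the lemma to intervals defined by the update itself. Put $c=2\gamma+\rho$.

\begin{lemma}\label{lem:phases}
Consider an update on a quadtree layout, and let $\mathcal{R}$ be any subset of its requests. Suppose that the requests in $\mathcal{R}$ ask for $t$ distinct blocks. Then the layout can be cut into at most $2t+2$ intervals, called \defn{phases}, such that the requests in $\mathcal{R}$ made by the vertices of any one phase ask for at most $c$ blocks.
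\end{lemma}

\begin{proof}
Form the phases from left to right. Close a phase after the first vertex at which its requests in $\mathcal{R}$ have asked for at least $2\gamma$ distinct blocks. One vertex asks for at most $\rho+1$ blocks, so a phase asks for at most $c$. Let $p$ be the number of closed phases. At most one more phase remains at the end.

Cut the layout after each closed phase and at both ends of each of the $t$ blocks. This makes at most $p+2t+1$ intervals. For every closed phase and every block that it asks for, select one such request, made by a vertex $u$ for the record of a vertex $v$. The intervals containing $u$ and $v$ are equal or joined by an edge. The first interval determines the phase and the second determines the block, so the selected requests give distinct ordered pairs. Lemma~\ref{lem:pairs} now yields
\[
2\gamma p\le\gamma(p+2t+1),
\]
that is, $p\le2t+1$.
\end{proof}

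\begin{theorem}\label{thm:scan}
On every quadtree layout, a mesh update uses $O(1+N/B)$ memory transfers for every $B\ge1$ and every $M\ge cB$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:phases} to all requests, with $t\le N/B+2$. During any period in which at most $m$ distinct blocks are requested, LRU loads no block twice. Each phase therefore costs at most $c$ transfers.
\end{proof}

The constant $c$ depends on $d$ and $\rho$. We can remove this dependence by reordering the arithmetic. List a triple $(i,j,e_{ij})$ for each direction of each edge, where $i$ and $j$ are positions in a quadtree layout. Sort the list by the integer obtained by interleaving the bits of $i$ and $j$. An \defn{edge-ordered update} clears the new values and then scans the list, adding $e_{ij}x_j$ to the new value at position $i$.

\begin{corollary}\label{cor:five}
With optimal replacement, an edge-ordered update uses $O(1+N/B)$ memory transfers whenever $M\ge5B$.
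\end{corollary}

\begin{proof}
Let $b$ be the largest power of two that is at most $B$. The triples with a given value of $(\lfloor i/b\rfloor,\lfloor j/b\rfloor)$ are consecutive in the list, and they refer to at most four blocks of the layout. By Lemma~\ref{lem:pairs}, at most $\gamma\lceil N/b\rceil$ values occur. The fifth block of the cache serves to scan the list.
\end{proof}

\section{Random Shifts and the Leading Constant}
\label{sec:sharp}

In this section we take the shift $a$ uniformly at random in $[0,1)^d$, and we show that almost every block is loaded only once when $m$ is large. We first prove that the edges whose endpoints are stored far apart touch few blocks. We then apply Lemma~\ref{lem:phases} to those edges alone.

The heavy-last rule matters here. Suppose that a mesh is graded toward a point, with $O(1)$ vertices in each of many concentric rings. The Morton order may store part of every ring before all the inner rings and the rest after them.

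\subsection*{Chains and Exposed Cells}

Consider a single quadtree order, and fix an integer $k>\rho$. The \defn{rank} of a set $X$ is $r(X)=\lfloor n(X)/k\rfloor$. A cell is \defn{big} if its rank is positive. A big cell is \defn{critical} if all of its children have smaller rank.

A big cell that is not critical has a child of the same rank, and its other children hold fewer than $k$ vertices together. That child is thus its only big child, and it is stored last. Consequently the big cells are partitioned into \defn{chains}, which are maximal downward paths of equal rank, and each chain ends in a critical cell. If $A$ is big and its chain ends in $C$, then the vertices of $A\setminus C$ form one run of fewer than $k$ positions.

A cell of rank $r\ge1$ contains at most $2r-1$ critical cells. This follows by induction, because a critical cell has no big child, or one big child of smaller rank, or at least two big children whose ranks sum to at most its own. Hence there are at most $2N/k$ chains.

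A big cell $Q$ is \defn{exposed} if some vertex in $7Q$ lies outside the top cell of the chain of $Q$.

\begin{lemma}\label{lem:exposed}
The expected number of exposed cells is $O(N/k)$.
\end{lemma}

\begin{proof}
Let $Q^{(j)}$ be the ancestor $j$ levels above $Q$, or the root if there is no such ancestor. Fix a cell side $s\le1$ and condition on the coordinates of $a$ modulo $s$. This determines the big cells of side $s$. If $2^js\le1$, then the position of such a cell $Q$ within $Q^{(j)}$ is uniform among the $2^{jd}$ possibilities. Otherwise $Q^{(j)}$ is the root. In both cases, for every odd integer $\mu\ge1$,
\begin{equation}\label{eq:pad}
\Pr\bigl[\text{some vertex of $\mu Q$ lies outside $Q^{(j)}$}\bigm| a\bmod s\bigr]\le d(\mu-1)2^{-j}.
\end{equation}

Put $\mu_j=2^{j+1}+1$, so that $Q^{(j)}\subseteq\mu_jQ$. Let $\cA_j$ be the set of big cells $Q$ with $r(\mu_jQ)>r(Q)$. The root is not in $\cA_j$, and the members of $\cA_j$ of side $s$ are determined by $a\bmod s$.

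We first bound $\Ex|\cA_j|$. Let $h=\lceil\log_2(4d)\rceil$ and $Q\in\cA_j$. By~\eqref{eq:pad}, with conditional probability at least $1/2$ the cell $Q^{(j+h)}$ contains every vertex of $\mu_jQ$. It then has larger rank than $Q$, so $Q$ is among the top $j+h$ cells of its chain. For every shift there are at most $2(j+h)N/k$ such cells. Summing over all sides $s$ gives
\[
\Ex|\cA_j|\le4(j+h)N/k .
\]

Now let $Q$ be exposed, and let $j$ be least such that $Q^{(j)}$ contains every vertex of $7Q$. Then $Q^{(j)}$ lies strictly above the top of the chain of $Q$. Thus $j\ge1$ and $Q\in\cA_j$, and $Q^{(j-1)}$ misses a vertex of $7Q$. By~\eqref{eq:pad}, the last event has conditional probability at most $12d\,2^{-j}$. The expected number of exposed cells is therefore at most
\[
\sum_{j\ge1}12d\,2^{-j}\,\Ex|\cA_j|=O(N/k).\qedhere
\]
\end{proof}

\subsection*{Far Edges}

Put $K=5^dk$. An edge is \defn{far} if the positions of its endpoints differ by at least $K$.

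\begin{lemma}\label{lem:far}
Let $K\ge B$. In a quadtree layout with a random shift, the expected number of blocks that contain an endpoint of a far edge is $O((N/B)(B/K)^{1/d})$.
\end{lemma}

\begin{proof}
The bound is linear in $N$, so it suffices to treat a single quadtree order, placed anywhere in the array. We may assume that $N\ge K$, since otherwise no edge is far.

Call a cell $Q$ \defn{crowded} if $n(5Q)\ge K$. The root is crowded, and so is the parent of a crowded cell. If $Q$ is crowded, then $5Q$ contains a big cell of side $s(Q)$. The maximal cells that are not crowded are the \defn{tiles}. They are disjoint and cover $V$.

Call a cell $Q$ \defn{special} if it is critical, or it is the parent of a big tile, or $5Q$ contains an exposed cell of side $s(Q)$. There are at most $2N/k$ critical cells and at most $N/k$ big tiles. By Lemma~\ref{lem:exposed}, the expected number of special cells is $O(N/K)$. A tile is \defn{active} if its parent is special.

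\emph{We first show that, apart from $O(1)$ edges per special cell, every far edge leaves an active tile.} Let $uv$ be far, and let $A$ be the smallest cell containing $u$ and $v$. By (Q2), $A$ is big. Let its chain end in $C$. The endpoints cannot both lie in $A\setminus C$, so we may assume that $u\in C$. By the minimality of $A$, the child of $C$ that contains $u$ does not contain $v$.

Let $L$ be the tile containing $u$. By (Q2), $v\notin L$. If $L$ is big, then it is active and we are done. Otherwise $L\subsetneq C$. Let $Q$ be the smallest cell with $L\subsetneq Q\subseteq C$ and $s(Q)\ge|uv|$, or let $Q=C$ if there is none.

We claim that $Q$ is special. This is clear if $Q=C$, so let $Q\subsetneq C$. Since $Q$ is crowded, $5Q$ contains a big cell $Q^*$ of side $s(Q)$, and $u,v\in3Q\subseteq7Q^*$. Suppose that $Q^*$ is not exposed. Then the top cell of its chain contains $u$ and $v$, and hence contains $C$. Every cell of this chain above $Q^*$ has only one big child. As $C$ is big and larger than $Q^*$, it must be a cell of this chain above $Q^*$. But such cells are not critical. Thus $Q^*$ is exposed, which proves the claim.

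If $Q$ is the parent of $L$, then $L$ is active. Otherwise $|uv|>s(Q)/2$ by the choice of $Q$, and only $O(1)$ such edges meet $Q$.

\emph{We next count the blocks touched by edges that leave an active tile $L$.} Let $\tau$ be the largest power of two that is at most $(K/B)^{1/d}$. The \defn{collar} of $L$ is the union of the cells of side $s(L)/\tau$ whose closures meet the boundary of $L$. It consists of $O(\tau^{d-1})$ cells and lies in $3L$. Every edge leaving $L$ meets the collar. By the density bound, $O(\tau^{d-1})$ of these edges have length at least $s(L)/\tau$. The others have both endpoints in the collar. By (Q1), the vertices in the collar form $O(\tau^{d-1})$ runs. The edges leaving $L$ therefore touch
\[
O\bigl(\tau^{d-1}+n(\text{collar of }L)/B\bigr)
\]
blocks.

\emph{We finally bound the total number of vertices in the collars of all tiles.} Fix a vertex $z$, and let $\delta$ be the least radius of a closed ball about $z$ that holds at least $K$ vertices. This radius does not depend on the shift. Suppose that $z$ is in the collar of a tile $L$ of side $s$. The ball of radius $s$ about $z$ lies in $5L$, so $s<\delta$. The parent of $L$ is crowded, so $\delta\le10s$. Thus $s$ is one of at most four powers of two, which are fixed in advance, and $s\le1$.

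For each of these values of $s$, the vertex $z$ lies in at most $3^d$ collars. It lies in one only if it is within distance $s/\tau$ of a hyperplane of the shifted grid of side $s$, which has probability at most $2d/\tau$. The collars therefore hold $O(N/\tau)$ vertices in expectation, counted with multiplicity.

Altogether, the expected number of blocks is
\[
O\Bigl(\frac NK\,\tau^{d-1}+\frac{N}{\tau B}\Bigr)=O\Bigl(\frac NB\Bigl(\frac BK\Bigr)^{1/d}\Bigr).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:sharp}
For every $B\ge1$ and $M\ge cB$, a mesh update on a quadtree layout with a random shift uses $(1+O((B/M)^{1/d}))N/B+O(1)$ memory transfers in expectation.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:scan} covers bounded $m$, so assume that $m$ exceeds a sufficiently large constant. Take $k=\lfloor M/(20\cdot5^d)\rfloor$. Then $k>\rho$, $B\le K\le M/20$, and $K=\Theta(M)$. Call a request \defn{far} if it follows a far edge, and \defn{near} otherwise.

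Let $t$ be the number of blocks that the far requests ask for. Apply Lemma~\ref{lem:phases} to the far requests, and place a \defn{break} after every $\lfloor m/(2c)\rfloor$ phases. There are $O((t+1)/m)$ breaks.

Consider at most $3K$ consecutive vertices with no break between them. Their near requests ask for at most $5K/B+2\le m/2$ blocks, and their far requests ask for at most $m/2$ blocks. Hence no block is loaded twice while these vertices are updated.

The near requests for a given block come from a range of at most $2K+B\le3K$ consecutive vertices. They therefore cause at most one load, plus one for each break in this range. Each break lies in the ranges of $O(m)$ blocks. In total, near requests cause at most $N/B+O(t+1)$ loads.

For the far requests, cut the phases further after every $K$ vertices. This makes $O(t+1+N/K)$ pieces, and in each piece the far requests cause at most $c$ loads.

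The total is $N/B+O(1+t+N/M)$. Lemma~\ref{lem:far} bounds $\Ex\,t$, and $N/M\le(N/B)(B/M)^{1/d}$.
\end{proof}

\section{Layouts in the Sorting Bound and in Linear Time}
\label{sec:build}

In this section we give the layout algorithms and obtain the main theorem. The shift $a$ is part of the input, and the algorithms are deterministic.

A cell is \defn{branching} for a vertex set $S$ if at least two of its children meet $S$. The \defn{compressed quadtree} $\cT(S)$ has the vertices of $S$ as leaves and the branching cells as internal nodes. A branching cell stores a pointer to $\cT(S\cap X)$ for each of its children $X$. There are at most $|S|-1$ branching cells. A heavy-last traversal of $\cT(V)$ gives a quadtree order.

As is customary for compressed quadtrees~\cite{BET,HP}, we charge constant time for the \defn{quadtree primitive}, which returns the smallest cell containing two distinct points. On integer coordinates it amounts to exclusive-or and most-significant-bit operations. In that case $a$ can be rounded down to the precision of the coordinates without changing which vertices share a cell. The primitive plays no role in the transfer bounds for the sorting algorithm, since repeated halving evaluates it without any transfers.

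\subsection*{Layout by Sorting}

The first algorithm uses the well-known relation between compressed quadtrees and the Morton order~\cite{BET}.

\algbox{{\sf SortLayout}$(G,a)$
\begin{enumerate}
\item \emph{Sort in Morton order} --- Number the $2^d$ children of a cell in a fixed way. Sort the vertices, comparing two of them by the children of their smallest common cell in which they lie.
\item \emph{Count} --- Scan the sorted list and write the nodes of $\cT(V)$ in postorder, each with the numbers of vertices in its children.
\item \emph{Assign positions} --- Scan the nodes in reverse, and give each node its interval of positions in a heavy-last order.
\item \emph{Move and relabel} --- Sort the records into their new positions, and replace the neighbor indices by the new ones.
\end{enumerate}}

\begin{lemma}\label{lem:sort}
{\sf SortLayout} computes a quadtree layout with $O(1)$ comparison sorts of $O(N)$ items, plus $O(N)$ time and $O(1+N/B)$ memory transfers. Apart from the sorts, it is cache-oblivious and needs $O(1)$ blocks of cache.
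\end{lemma}

\begin{proof}
In Step 2, keep the unfinished nodes on a stack. On reading a vertex, compute the smallest cell $Q$ that contains it and its predecessor. Pop and output the nodes strictly inside $Q$, passing their counts to their parents. Push $Q$ unless it is already on top, and then push the vertex. Empty the stack at the end.

In Step 3, keep a stack of intervals, which initially holds the whole array. On reading a node, pop its interval. If the node is internal, divide the interval among its nonempty children by the heavy-last rule, and push the parts in Morton order.

Each of these steps is a scan with $O(N)$ stack operations. Step 4 is the relabeling of~\cite{BKTW}: sort the edges by each endpoint in turn, merge them with the sorted table of new indices, and sort the result by new index.
\end{proof}

\subsection*{Layout by Merging Along a Tour}

{\sf SortLayout} does not use the edges to find the order. The second algorithm uses them to avoid sorting. It is a merge sort of compressed quadtrees, in which the subproblems are pieces of a tour of the mesh. The tour is bisected by its length, not by its number of vertices. We run the algorithm on each connected component, so assume that $G$ is connected.

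\algbox{{\sf TourLayout}$(G,a)$
\begin{enumerate}
\item \emph{Build a tour} --- Find a spanning tree and a closed walk $\Gamma$ that uses each tree edge twice. Traverse $\Gamma$ at unit speed. Let $v_1,\ldots,v_N$ be the vertices in order of first visit, and let $\theta_1<\cdots<\theta_N$ be the times of these visits.
\item \emph{Bisect and merge} --- Build $\cT(\{v_i,\ldots,v_j\})$ recursively, starting with $i=1$ and $j=N$. If $i<j$, separate the vertices with time at most $(\theta_i+\theta_j)/2$ from the others, build the two trees, and merge them.
\item \emph{Read off the layout} --- Compute the subtree sizes of $\cT(V)$, traverse it by the heavy-last rule, and move and relabel the records.
\end{enumerate}}

We call $\theta_j-\theta_i$ the \defn{span} of the merge in Step 2, and $(\theta_i+\theta_j)/2$ its \defn{midpoint}.

Two trees $\cT(S)$ and $\cT(S')$ are merged as follows. If one is empty, return the other. Otherwise let $Q$ be the smallest cell containing both roots. Each tree either has root $Q$ or lies within one child of $Q$. Hence for each child $X$ of $Q$ we obtain $\cT(S\cap X)$ and $\cT(S'\cap X)$ in constant time. Merge these pairs recursively and attach the results to $Q$.

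Say that the merge of $S$ and $S'$ \defn{shares} a cell if the cell is branching for $S\cup S'$ and meets both $S$ and $S'$. The recursive calls with two nonempty trees produce distinct shared cells. Thus a merge takes time proportional to the number of cells that it shares.

\begin{lemma}\label{lem:tour}
{\sf TourLayout} computes a quadtree layout in $O(N)$ time.
\end{lemma}

\begin{proof}
Steps 1 and 3 take linear time. In Step 2, find each split by doubling search from both ends~\cite{Fredman}. A split into parts of sizes $n_1$ and $n_2$ then takes $O(1+\log\min\{n_1,n_2\})$ time. The smaller parts with sizes in $[2^i,2^{i+1})$ are pairwise disjoint, so these times sum to $O(N)$. It remains to show that there are $O(N)$ pairs consisting of a merge and a cell that it shares.

We first count the pairs in which the side of the cell exceeds the span $\sigma$ of the merge. Let $s_0$ be the least power of two greater than $\sigma$. The merged set has diameter at most $\sigma$, so it meets at most $2^d$ cells of side $s_0$. A branching cell of side at least $s_0$ is one of these cells or the smallest common ancestor of two of them. Each of the $N-1$ merges thus contributes fewer than $2^{d+1}$ pairs.

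We count the remaining pairs by cell. A shared cell is branching for $V$, so there are fewer than $N$ cells to consider. Fix one such cell $Q$, of side $s$. Cover the times $\theta_i$ of the vertices in $Q$ greedily by disjoint \defn{windows} $[\theta,\theta+s)$, each starting at the first time not yet covered. Let $w(Q)$ be the number of windows.

A merge that shares $Q$ separates two vertices that are consecutive in tour order among the vertices of $Q$. Each such pair is separated by only one merge. Exactly $w(Q)-1$ of these pairs have their two times in different windows. If both times are in one window, then so is the midpoint of the merge.

The midpoints of two distinct merges of span at least $s$ differ by at least $s/2$. Indeed, the time range of one of the two lies entirely on one side of the midpoint of the other. A window therefore holds at most two such midpoints. It follows that at most $3w(Q)$ merges of span at least $s$ share $Q$.

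During each window except possibly the last, the tour travels a distance $s$ inside $3Q$. Hence
\[
w(Q)\le1+\frac2{s(Q)}\sum_{e\in E}|e\cap3Q| .
\]
Only $O(1)$ edges of length at least $s(Q)$ meet $3Q$, and each has $|e\cap3Q|\le3s(Q)$. These edges contribute $O(1)$ per cell. For each side $s>|e|$, an edge $e$ meets $3Q$ for at most $4^d$ cells $Q$ of side $s$. Its total contribution over all such cells is $O(\sum_{s>|e|}|e|/s)=O(1)$, because $s$ ranges over powers of two. Thus $\sum_Qw(Q)=O(N)$.
\end{proof}

For the usual meshes we can also dispense with the quadtree primitive.

\begin{lemma}\label{lem:real}
Let $G$ be a well-shaped mesh of a domain with connected interior. Then a quadtree layout of $G$ can be computed in $O(N)$ time on a real RAM that has only arithmetic operations and comparisons.
\end{lemma}

\begin{proof}
The edge lengths of one simplex differ by at most a constant factor $\lambda$, and any two simplices are linked through shared facets. Search the edges depth first, passing between two edges when they share an endpoint and their lengths differ by a factor of at most $\lambda$. This gives a sequence of $O(N)$ edges that includes every edge, and in which consecutive edges are related in this way. Some edge has length at least $1/(2N)$, so every edge has length at least $2^{-O(N)}$.

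Starting at the root, we move a pointer through the cells. A \defn{move} goes to the parent, to a child, or to a \defn{neighbor}, meaning a cell of the same side that shares a facet. For each edge $e$ of the sequence, visit the cells with side in $(|e|/2,|e|]$ that contain its endpoints. Deposit each vertex in one cell so visited for it. The first edge takes $O(N)$ moves, and each later edge takes $O(1)$.

Store the visited cells and their ancestors as a tree. To find a neighbor, use a stored pointer if there is one. Otherwise the neighbor is a child of the parent, or a child of a neighbor of the parent, which we find recursively. Create the cell if necessary, and store the pointer. Every call that recurses stores a new pointer, and a cell has at most $2d$ neighbors. The time is thus linear in $N$ plus the size of the tree.

We next bound this size. Let $s_1,s_2,\ldots$ be the sides of the successive cells visited, and fix a side $s$. Every maximal stretch of visits with $s_i\le s$ begins with a cell of side exactly $s$. Such a stretch can therefore be cut into $O(\sum s_i/s)$ pieces, each of total side at most $2s$, where the sum is over the stretch. Consecutive cells touch, so each piece lies within $O(1)$ cells of side $s$. The tree thus has $O(\sum_{i:s_i\le s}s_i/s)$ cells of side $s$. Summing over $s$ gives $O(N)$ cells.

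Finally, in one top-down pass, let each internal cell hand its vertices to its children, creating any missing children as leaves. Every vertex that a cell $Q$ receives has an incident edge of length at least $s(Q)$. No such edge has both endpoints in $Q$, so $Q$ receives at most $\rho$ vertices. The pass takes $O(N)$ time and leaves at most $\rho$ vertices in each leaf. A heavy-last traversal now gives a quadtree order.
\end{proof}

Combining the algorithms with the update bounds gives the main theorem. Here we enlarge $c$, if necessary, to accommodate the $O(1)$ blocks needed for sorting and scanning.

\begin{theorem}[Optimal Layout of a Mesh]\label{thm:main}
Let $G$ be a well-shaped mesh with $N$ vertices in a fixed dimension $d$, or any graph of constant density in $\mathbb{R}^d$. Then $G$ has a layout on which a mesh update uses $O(1+N/B)$ memory transfers for all $B\ge1$ and $M\ge cB$. Such a layout can be computed deterministically within each of the following bounds:
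\begin{enumerate}
\item $O(N)$ time on a RAM with the quadtree primitive;
\item $O(\min\{N,\sort(N)\})$ transfers in the DAM model, for $M\ge cB$;
\item $O(\sort(N))$ transfers in the cache-oblivious model, for $M\ge cB^{1+\epsilon}$ and any fixed $\epsilon>0$;
\item $O(1+(N/B)\log(2+N/M))$ transfers in the cache-oblivious model, for $M\ge cB$.
\end{enumerate}
If the algorithms are given a uniformly random shift, then in addition, for all $B\ge1$ and $M\ge cB$, an update uses $(1+O((B/M)^{1/d}))N/B+O(1)$ transfers in expectation.
\end{theorem}

\begin{proof}
The update bounds are Theorems~\ref{thm:scan} and~\ref{thm:sharp}. Lemma~\ref{lem:tour} gives item 1, and hence also $O(N)$ transfers. The other bounds follow from Lemma~\ref{lem:sort} with, respectively, multiway merge sort~\cite{AV}, lazy funnelsort~\cite{BF02}, and binary merge sort.
\end{proof}

\section{Lower Bounds}
\label{sec:lower}

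In this section we show that the construction bounds of Section~\ref{sec:build} are tight in the DAM model. We then show that the exponent in Theorem~\ref{thm:sharp} is optimal.

\subsection*{The Cost of Finding a Layout}

We use the \defn{indivisibility} assumption of Aggarwal and Vitter~\cite{AV}. A computation may know the whole input and may rewrite indices freely, but the value in a record reaches the output only by being moved or copied. The output is a separate, block-aligned array on disk. Here we count both reads and writes.

Fix a connected mesh $G$, parameters $N\ge M\ge2B$, and a constant $\kappa\ge1$. A layout is \defn{good} if its update costs at most $\kappa N/B$ transfers for this $B$ and $M$, with optimal replacement. An \defn{input} is one of the $N!$ assignments of the vertices to positions of the input array. A \defn{routing} assigns the input positions to the blocks of the output array, at most $B$ to each block. It \defn{serves} an input if some good layout stores every vertex in the block to which its input position is routed.

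The lower bound for permuting does not apply directly, because an algorithm may choose among many good layouts. The next lemma limits this freedom.

\begin{lemma}\label{lem:routings}
If $B\ge B_0=2(\rho+2)(\kappa+1)$, then at least $2^{-O(N)}(N/M)^{N/2}$ routings are needed to serve all inputs.
\end{lemma}

\begin{proof}
Fix a routing, an input that it serves, and a corresponding good layout. Divide the update into \defn{rounds}, in the manner of Hong and Kung~\cite{HK}. A round ends after the first vertex that brings its number of loads to at least $m$. There are $R\le(\kappa+1)N/M$ rounds, and each requests at most $2m+\rho\le(\rho+2)m$ blocks. We describe the input in four parts.

First, give the boundaries of the rounds in the layout. There are at most $2^N$ possibilities.

Second, give the set of blocks requested in each round. Such a set is a union of $\rho+2$ sets of at most $m$ blocks, chosen from at most $2N/B$ blocks. Over all rounds, the number of possibilities is at most
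\[
(2eN/M)^{(\rho+2)mR}\le(2eN/M)^{(\rho+2)(\kappa+1)N/B}\le(2eN/M)^{N/2}.
\]

Third, give for each input position the round in which its vertex is updated. The routing specifies the block of this vertex. If block $i$ overlaps $r_i$ rounds, then $\sum_i(r_i-1)<R$. The number of possibilities is thus at most $\prod_ir_i^B\le2^{BR}=2^{O(N)}$.

Fourth, give the input positions of the vertices, in top-down order along a fixed spanning tree of $G$. The root has $N$ possibilities. For any other vertex, the input position of its parent is known, and therefore so is the round in which the parent is updated. The vertex lies in a block requested in that round. This leaves at most $(\rho+2)M$ input positions for it.

A routing therefore serves at most $2^{O(N)}M^N(N/M)^{N/2}$ inputs. The lemma follows because $N!\ge(N/e)^N$.
\end{proof}

\begin{theorem}\label{thm:lower}
For every connected mesh and all $N\ge M\ge2B$, there is an input on which every computation of a good layout uses $\Omega(\min\{N,\sort(N)\})$ memory transfers.
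\end{theorem}

\begin{proof}
Writing the output takes at least $N/B$ transfers. This proves the theorem if $B<B_0$ or if $N/M$ is bounded. Assume therefore that $B\ge B_0\ge8$ and that $N/M$ exceeds a large constant. Suppose that every input can be handled with at most $T$ transfers. We may assume that $T\le N$.

We count routings as in~\cite{AV}. Discard all copies of values that do not lead to the output, and renumber the disk blocks so that only $O(N)$ addresses occur. A transfer is specified by its direction, its disk block, and the set of at most $B$ values that it moves. These values are chosen from at most $M$ values in the cache or in that block. There are thus $O(N)(em)^B$ possibilities per transfer, and Lemma~\ref{lem:routings} gives
\[
T(\log N+B\log m)=\Omega(N\log(N/M)).
\]
If $B\log m\ge\log N$, then $T=\Omega((N/B)\log_m(N/M))$. Together with $T\ge N/B$, this gives $T=\Omega(\sort(N))$. Otherwise $N>m^B\ge M^2$, and $T=\Omega(N)$.
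\end{proof}

The theorem concerns every computation on the hard input, so it applies to randomized algorithms as well. The same is true of the next statement, which parallels the impossibility of optimal cache-oblivious permuting~\cite{BF03}.

\begin{corollary}\label{cor:tradeoff}
Let $B\ge B_0$ and $N\ge M^2$, with $N$ sufficiently large. For every connected mesh there is an input on which every computation of a good layout with $W$ steps and $T$ transfers satisfies
\[
T\log N+W\log M=\Omega(N\log N).
\]
In particular, no algorithm always attains both $O(N)$ time and $O(\sort(N))$ transfers, even if $M=B^d$.
\end{corollary}

\begin{proof}
We may assume that $T\le N$, and we renumber the disk blocks as before. A transfer copies one block to or from one frame of the cache, and is described by $O(\log N)$ bits. A step copies $O(1)$ values among $O(M)$ locations in the cache and registers, and is described by $O(\log M)$ bits. The routing is therefore determined by $O(T\log N+W\log M)$ bits. By Lemma~\ref{lem:routings}, some input requires $\Omega(N\log N)$ bits.

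For the last claim take $B=\lceil\log N\rceil$ and $M=B^d$. Then $\sort(N)=O(N/\log\log N)$. A computation with $O(\sort(N))$ transfers thus needs $\Omega(N\log N/\log\log N)$ steps.
\end{proof}

\subsection*{The Cost of an Update}

\begin{theorem}\label{thm:exponent}
For every fixed $B$ there is an $\eta>0$ with the following property. Let $M_0$ be given, and let $G$ be the standard triangulation of a sufficiently large cubical grid in $d$ dimensions. For every probability distribution on the layouts of $G$, there is a cache size $M$ with $M_0\le M\le N$ at which the expected cost of an update under LRU is at least $N/B+\eta N/M^{1/d}$.
\end{theorem}

\begin{proof}
Constants in this proof may depend on $B$. The \defn{stretch} of an edge is the difference between the positions of its endpoints. By the edge-isoperimetric inequality for the grid~\cite{BL}, $\Omega(N^{1-1/d})$ edges leave every set of between $N/4$ and $3N/4$ vertices. Applying this to the prefixes of a layout shows that the total stretch is $\Omega(N^{2-1/d})$.

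Let $X(M)$ be the number of loads other than the first load of each block, so that the update costs at least $N/B+X(M)$. Put $b=B(\rho+1)$, and consider an edge $uv$ of stretch at least $b(M+1)$. The block of $v$ is requested by at most $b$ vertices, including $u$ and $v$. Between some two consecutive ones there are at least $M$ vertices that do not request it. Their own records occupy at least $m$ other blocks, so LRU evicts the block of $v$ and later reloads it. A block is incident to at most $b$ edges. Hence at most $bX(M)$ edges have stretch at least $b(M+1)$.

Suppose that $\Ex X(M)<\eta N/M^{1/d}$ for all multiples $M$ of $B$ in $[M_0,N]$. Sum the expected number of edges of stretch at least $y$ over $y=1,\ldots,N$. The expected total stretch is then
\[
O(M_0N)+O\Bigl(\eta N\sum_{y=1}^Ny^{-1/d}\Bigr)=O(M_0N+\eta N^{2-1/d}).
\]
This is a contradiction when $\eta$ is small and $N$ is large.
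\end{proof}

Thus the relative error in Theorem~\ref{thm:sharp} cannot be replaced by any function of $M/B$ that is $o((B/M)^{1/d})$. We do not claim that it is optimal as a function of $B$ and $M$ separately, or for replacement policies other than LRU.

\section{Applications and Related Work}

\subsection*{Applications Beyond Meshes}

Theorem~\ref{thm:main} requires only constant density. It therefore applies to $k$-nearest-neighbor graphs for constant $k$. Indeed, the nearest-neighbor balls of such a graph have bounded overlap~\cite{MTTV97}. Each edge lies in the ball of one of its endpoints, whose radius is at least the length of the edge, so the volume argument of Lemma~\ref{lem:density} applies. Lemma~\ref{lem:tour} may also be useful by itself. In any fixed dimension, it turns a spanning tree of constant density into a compressed quadtree in linear time.

\subsection*{Related Work}

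Yoon, Lindstrom, Pascucci, and Manocha~\cite{YLPM} introduced cache-oblivious mesh layouts and gave heuristics for them. The guarantees of~\cite{BKTW,TDR} come from recursive use of the geometric separators of Miller, Teng, Thurston, and Vavasis~\cite{MTTV98}. Those arguments extend to other graphs with small separators, whereas ours use the embedding throughout. For arbitrary sparse matrices, the scanning bound is not attainable in general~\cite{BBFJV}.

Sharper results were known for structured meshes. Hupp and Jacob~\cite{HJ} showed that a star stencil on a regular grid needs $\Theta(N/(BM^{1/(d-1)}))$ transfers beyond the compulsory ones, using layouts that depend on the cache parameters. Grids generated by a quadtree or a similar tree admit cache-oblivious traversals along space-filling curves; see Bader and Weinzierl~\cite{BW}.

Ordering an unstructured mesh along a space-filling curve is a common heuristic, and we claim no novelty for that idea. The closest rigorous work that we know is by de Berg, Haverkort, Thite, and Toma~\cite{BHTT}. They store quadtrees for fat triangulations and low-density planar subdivisions in Morton order, and obtain I/O-efficient map overlay and point location. Regions formed as the difference of two nested cells are a standard tool for quadtrees~\cite{HP}, and so are random shifts~\cite{Arora}. The analysis of LRU by phases goes back to Sleator and Tarjan~\cite{ST}.

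The conclusion of Lemma~\ref{lem:pairs} has the same form as the Marcus--Tardos bound for matrices that avoid a permutation pattern~\cite{MT}, which underlies the theory of sparse twin-width~\cite{BGKTW}. Lemma~\ref{lem:phases} uses only that conclusion and a bound on the degree. Theorem~\ref{thm:scan} therefore also holds for ordered graphs of bounded degree whose adjacency matrices avoid a fixed permutation pattern.

In the plane, Krznaric and Levcopoulos~\cite{KL} computed a quadtree from a Delaunay triangulation in linear time, and L\"offler and Mulzer~\cite{LM} did so on a pointer machine. These are the closest precedents that we know for Lemmas~\ref{lem:tour} and~\ref{lem:real}.

\begin{thebibliography}{99}
\small

\bibitem{AV} A.~Aggarwal and J.~S. Vitter. The input/output complexity of sorting and related problems. \emph{Comm. ACM} 31(9), 1988.

\bibitem{Arora} S.~Arora. Polynomial time approximation schemes for Euclidean traveling salesman and other geometric problems. \emph{J. ACM} 45(5), 1998.

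\bibitem{BW} M.~Bader and T.~Weinzierl. Cache-oblivious spacetree traversals. In \emph{Encyclopedia of Algorithms}. Springer, 2015.

\bibitem{BBFJV} M.~A. Bender, G.~S. Brodal, R.~Fagerberg, R.~Jacob, and E.~Vicari. Optimal sparse matrix dense vector multiplication in the I/O-model. In \emph{Proc. SPAA}, 2007.

\bibitem{BKTW} M.~A. Bender, B.~C. Kuszmaul, S.-H. Teng, and K.~Wang. Optimal cache-oblivious mesh layouts. \emph{Theory Comput. Syst.} 48(2), 2011. arXiv:0705.1033.

\bibitem{BHTT} M.~de Berg, H.~Haverkort, S.~Thite, and L.~Toma. Star-quadtrees and guard-quadtrees: I/O-efficient indexes for fat triangulations and low-density planar subdivisions. \emph{Comput. Geom.} 43(5), 2010.

\bibitem{BSVK} M.~de Berg, A.~F. van der Stappen, J.~Vleugels, and M.~J. Katz. Realistic input models for geometric algorithms. \emph{Algorithmica} 34(1), 2002.

\bibitem{BET} M.~Bern, D.~Eppstein, and S.-H. Teng. Parallel construction of quadtrees and quality triangulations. \emph{Int. J. Comput. Geom. Appl.} 9(6), 1999.

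\bibitem{BL} B.~Bollob\'as and I.~Leader. Edge-isoperimetric inequalities in the grid. \emph{Combinatorica} 11(4), 1991.

\bibitem{BGKTW} \'E.~Bonnet, C.~Geniet, E.~J. Kim, S.~Thomass\'e, and R.~Watrigant. Twin-width II: small classes. In \emph{Proc. SODA}, 2021.

\bibitem{BF02} G.~S. Brodal and R.~Fagerberg. Cache oblivious distribution sweeping. In \emph{Proc. ICALP}, 2002.

\bibitem{BF03} G.~S. Brodal and R.~Fagerberg. On the limits of cache-obliviousness. In \emph{Proc. STOC}, 2003.

\bibitem{Fredman} M.~L. Fredman. Two applications of a probabilistic search technique: sorting $X+Y$ and building balanced search trees. In \emph{Proc. STOC}, 1975.

\bibitem{FLPR} M.~Frigo, C.~E. Leiserson, H.~Prokop, and S.~Ramachandran. Cache-oblivious algorithms. In \emph{Proc. FOCS}, 1999.

\bibitem{HP} S.~Har-Peled. \emph{Geometric Approximation Algorithms}. American Mathematical Society, 2011.

\bibitem{HK} J.-W. Hong and H.~T. Kung. I/O complexity: the red-blue pebble game. In \emph{Proc. STOC}, 1981.

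\bibitem{HJ} P.~Hupp and R.~Jacob. Tight bounds for low dimensional star stencils in the external memory model. In \emph{Proc. WADS}, 2013. Extended version: arXiv:1205.0606.

\bibitem{KL} D.~Krznaric and C.~Levcopoulos. Computing a threaded quadtree from the Delaunay triangulation in linear time. \emph{Nordic J. Comput.} 5(1), 1998.

\bibitem{LM} M.~L\"offler and W.~Mulzer. Triangulating the square and squaring the triangle: quadtrees and Delaunay triangulations are equivalent. \emph{SIAM J. Comput.} 41(4), 2012.

\bibitem{MT} A.~Marcus and G.~Tardos. Excluded permutation matrices and the Stanley--Wilf conjecture. \emph{J. Combin. Theory Ser. A} 107(1), 2004.

\bibitem{MTTV97} G.~L. Miller, S.-H. Teng, W.~Thurston, and S.~A. Vavasis. Separators for sphere-packings and nearest neighbor graphs. \emph{J. ACM} 44(1), 1997.

\bibitem{MTTV98} G.~L. Miller, S.-H. Teng, W.~Thurston, and S.~A. Vavasis. Geometric separators for finite-element meshes. \emph{SIAM J. Sci. Comput.} 19(2), 1998.

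\bibitem{ST} D.~D. Sleator and R.~E. Tarjan. Amortized efficiency of list update and paging rules. \emph{Comm. ACM} 28(2), 1985.

\bibitem{TDR} M.~Tchiboukdjian, V.~Danjean, and B.~Raffin. Binary mesh partitioning for cache-efficient visualization. \emph{IEEE Trans. Vis. Comput. Graph.} 16(5), 2010.

\bibitem{YLPM} S.-E. Yoon, P.~Lindstrom, V.~Pascucci, and D.~Manocha. Cache-oblivious mesh layouts. \emph{ACM Trans. Graph.} 24(3), 2005.

\end{thebibliography}

\end{document}
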